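\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{quest}[subsection]{Question}
\theoremstyle{definition}
\newtheorem{exa}[subsection]{Example}

\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\length}{length}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathfrak m}
\newcommand{\bir}{\dashrightarrow}

\title[The threshold--degree inequality via projections]
{Singularities of rational maps:\\ the threshold--degree inequality via projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Birkar's sharp inequality
$$
\delta_x(f)\lambda_x(f)\le 2
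$$
for a rational map $f\colon X\bir\PP^n$ from a klt surface. The germ $x\in X$
is projected onto a plane, and the inequality is read off from the
multiplicity of the discriminant. No resolution of singularities, vanishing
theorem or theory of rational singularities enters the argument. The same
method gives a sharp threshold--multiplicity inequality in higher dimension.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Introduction}

The ground field $k$ is algebraically closed and has characteristic zero.

A rational map $f\colon X\bir\PP^n$ is called \emph{singular} at the points
where it is not defined. Birkar \cite{Birkar} introduced several invariants
of such singularities, and proved a sharp inequality between two of them on
klt surfaces. The aim of this note is to give a simpler proof of that
inequality.

\medskip
{\textbf{\sffamily{Main invariants.}}}
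Write $Y^\nu$ for the normalisation of the graph of $f$, and
$$
p\colon Y^\nu\to X,\qquad q\colon Y^\nu\to\PP^n
$$
for its projections. Let $x\in X$ be a closed point and $H\subset\PP^n$ a
general hyperplane. The \emph{normalised graph fibre degree} $\delta_x(f)$ is
the degree of $q^*H$ on the scheme-theoretic fibre $Y^\nu_x$ of $p$. The
\emph{generalised lc threshold} $\lambda_x(f)$ is the supremum of the numbers
$t$ for which $(X,tf^*H)$, with nef part $tq^*H$, is generalised lc at $x$.
Both definitions are spelled out in \ref{ss-invariants}.

\medskip
{\textbf{\sffamily{Main results.}}}
Theorem \ref{t-main} below is \cite[Theorem 8.2]{Birkar}: if $X$ is a klt
surface and $f$ is singular at $x$, then
$$
\delta_x(f)\lambda_x(f)\le2.
$$
To prove it we take a general projection $\pi=(u,v)$ of the germ $x\in X$ onto
the germ $o\in\A^2$, say of degree $m$, and put $K_X=\Div(du\wedge dv)$. If
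$(X,tf^*H)$ is generalised lc at $x$, then
$$
(2m-2)+t\delta_x(f)\ \le\ \mu_o\,\pi_*(K_X+tf^*H)\ \le\ 2m,
$$
where $\mu_o$ denotes multiplicity at $o$. The upper bound is the lc
condition, tested on the divisors lying over the blowup of $o$. The term
$2m-2$ appears because $\pi_*K_X$ is the discriminant of $\pi$. This is the
square of an $m\times m$ determinant in which all columns but one vanish at
$o$.

The argument is not tied to surfaces. On a klt variety of dimension $d\ge 2$
it gives
$$
\lambda_x(f)\,\mu_xf^*H\le(d-2)\mu_xX+2,
$$
and this is sharp for every dimension and every value of $\mu_xX$
(Theorem \ref{t-higher} and Example \ref{exa-sharp}).

\medskip
{\textbf{\sffamily{Earlier work.}}}
The only previous proof of Theorem \ref{t-main} that we know is the one in
\cite{Birkar}. It passes to a resolution on which the fibre over $x$ is a
divisor. It shows that this divisor has arithmetic genus zero, using the
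rationality of klt singularities and Lipman's vanishing theorem
\cite[Theorem 12.1]{Lipman}, and then applies adjunction. Here all of this is
replaced by the estimate of one determinant. Apart from the projection
formula, we need only the textbook facts about finite ring extensions recalled
in \ref{ss-projection}. No result of \cite{Birkar} is used, not even the
equality $\delta_x(f)=\mu_xf^*H$ of \cite[Theorem 5.3]{Birkar}.

The individual steps have precedents. Step 1 of the proof is a local case of
the averaging by which Fujino and Gongyo push an lc pair forward along a finite
morphism \cite[proof of Lemma 1.1]{Fujino-Gongyo}. Formula \eqref{e-norm} is a
form of Rees's formula for degree functions \cite{Rees}. The bound in Step 2 is
known over $\C$. Indeed, the discriminant has multiplicity $\mu+m-1$, where
$\mu$ is the Milnor number of a general hyperplane section (see \cite{Bondil}),
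and $\mu\ge m-1$ by \cite{Buchweitz-Greuel}. We prove what we need directly,
without appealing to these results.

\medskip
{\textbf{\sffamily{Structure of the paper.}}}
Section 2 fixes notation and sets up the projection. The inequality is proved
in Section 3. Section 4, which is not needed for surfaces, contains the
extension to higher dimension, examples and a question.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Preliminaries}

\subsection{The threshold and the fibre degree}\label{ss-invariants}

Let $X$ be a klt variety, and let $E$ be a prime divisor on a normal birational
model $\phi\colon W\to X$. For a $\Q$-Cartier divisor $G$ we write $\ord_EG$
for the coefficient of $E$ in the pullback of $G$. If $K_X$ is the divisor of a
rational top form $\omega$, then the log discrepancy of $E$ is
$$
a(E,X,0)=1+\ord_E\omega-\ord_EK_X,
$$
where $\ord_E\omega$ is the order of $\omega$ as a form on $W$.

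Given $f\colon X\bir\PP^n$ and a general hyperplane $H$, put
$$
M=q^*H,\qquad D=f^*H=p_*M.
$$
The definition of $\lambda_x(f)$ presupposes that $D$ is $\Q$-Cartier near $x$.
This is no restriction on a klt surface \cite[Proposition 4.11]{Kollar-Mori}.
The divisor $p^*D-M$ does not depend on $H$, and $(X,tD)$ is \emph{generalised
lc} at $x$ if
\begin{equation}\label{e-glc}
t\,\ord_E(p^*D-M)\le a(E,X,0)
\end{equation}
for every prime divisor $E$ over $X$ whose centre contains $x$. Since $M$ moves
in a free linear system, $\ord_EM=0$ for any finitely many $E$ that are fixed
before $H$ is chosen.

If $X$ is a surface and $f$ is singular at $x$, then $Y^\nu_x$ has dimension
one. As $M$ avoids its associated points,
\begin{equation}\label{e-degree}
\delta_x(f)=\length(M\cap Y^\nu_x).
\end{equation}

\subsection{Projection onto a plane}\label{ss-projection}

Let $x$ be a closed point of a normal surface $X$, with maximal ideal $\m$.
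Noether normalisation of the tangent cone gives $u,v\in\m$ such that
\begin{equation}\label{e-reduction}
\m^{r+1}=(u,v)\m^r
\end{equation}
for some $r$ \cite[Theorem 14.14]{Matsumura}. Hence the extension
$$
A=k[[u,v]]\ \subset\ R=\widehat{\mathcal O}_{X,x}
$$
is finite. Denote its degree by $m$, the morphism $\Spec R\to\Spec A$ by $\pi$,
and the closed point of $\Spec A$ by $o$. Divisors on $X$ are restricted to
$\Spec R$ before $\pi_*$ is applied. Let $\sigma_1,\dots,\sigma_m$ be the
$A$-embeddings of $R$ into an algebraic closure $\overline F$ of the fraction
field $F$ of $A$. We recall three standard facts.

\begin{enumerate}
\item[(a)] The ring $R$ is a normal domain of dimension two. Thus it is
Cohen--Macaulay, and so free over $A$
\cite[\S32, Theorems 23.8 and 19.1]{Matsumura}. Lifting a basis of $R/(u,v)R$,
we get an $A$-basis $b_1,\dots,b_m$ with $b_1=1$ and $b_2,\dots,b_m\in\m R$.

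\item[(b)] Principal divisors push forward by the norm:
$\pi_*\Div(g)=\Div(\prod_i\sigma_ig)$ \cite[Chapter I, \S5]{Serre}.

\item[(c)] The ramification divisor pushes forward to the discriminant:
$$
\pi_*\Div(du\wedge dv)=\Div\big(\det(\sigma_ib_j)^2\big).
$$
At each height one prime of $A$, this says that the discriminant is the norm of
the different \cite[Chapter III, \S\S3 and 7]{Serre}.
\end{enumerate}

The multiplicity $\mu_o$ is a valuation of $F$. Extend it to a valuation $w$ of
$\overline F$ and put $w_i=w\circ\sigma_i$. Each $w_i$ is non-negative on $R$,
as $R$ is integral over $A$. Since $w_i(u)=w_i(v)=1$, applying $w_i$ to
\eqref{e-reduction} gives
\begin{equation}\label{e-one}
w_i(\m):=\min_{g\in\m}w_i(g)=1.
\end{equation}
For a $\Q$-Cartier divisor $G$, equal to $\frac1l\Div(g)$ near $x$, put
$w_i(G)=\frac1lw_i(g)$. Then (b) gives
\begin{equation}\label{e-norm}
\mu_o\pi_*G=\sum_{i=1}^m w_i(G).
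\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf The threshold--degree inequality on klt surfaces}

\begin{thm}[Birkar]\label{t-main}
Suppose that $X$ is a klt surface and that the rational map
$f\colon X\bir\PP^n$ is singular at the closed point $x$. Then
$$
\delta_x(f)\lambda_x(f)\le2.
$$
\end{thm}

\begin{proof}
Fix a projection as in \ref{ss-projection} and take $K_X=\Div(du\wedge dv)$.
Then choose a general hyperplane $H$, and let $M,D$ be as in
\ref{ss-invariants}. Let $t\ge0$ be such that $(X,tD)$ is generalised lc at
$x$.

\medskip
\emph{Step 1: $\mu_o\pi_*(K_X+tD)\le2m$.}
By \eqref{e-norm} it is enough to show that $w_i(K_X+tD)\le2$ for each $i$. On
$k(u,v)$, the valuation $w_i$ is the order along the exceptional curve of the
blowup of $o\in\A^2$, and $z=v/u$ is a coordinate on that curve. So on the
finite extension $k(X)$ we have $w_i=\frac1e\ord_E$, where $E$ is a prime
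divisor on which $z$ is non-constant, and $e=\ord_Eu$. The centre of $E$ on $X$
is $x$, by \eqref{e-one}.

If $s$ is a uniformiser along $E$, then $ds\wedge dz$ has order zero along $E$,
and $u$ is a unit times $s^e$. Hence
$$
du\wedge dv=u\,du\wedge dz
$$
has order $2e-1$ along $E$. As $\ord_EM=0$, condition \eqref{e-glc} reads
$$
t\ord_ED\le a(E,X,0)=2e-\ord_EK_X.
$$
Dividing by $e$ gives $w_i(K_X+tD)\le2$.

\medskip
\emph{Step 2: $\mu_o\pi_*K_X\ge2m-2$.}
The first column of the matrix $(\sigma_ib_j)$ consists of ones. Every entry of
the other $m-1$ columns has $w\ge1$, by \eqref{e-one}. Therefore, by (c),
$$
\mu_o\pi_*K_X=2w\big(\det(\sigma_ib_j)\big)\ge2(m-1).
$$

\medskip
\emph{Step 3: $\mu_o\pi_*D\ge\delta_x(f)$.}
Let $\ell$ be a linear form in $u,v$ whose zero line is not tangent to
$\pi_*D$ at $o$. Since $\ell\in\m$, the fibre $Y^\nu_x$ is a subscheme of
$\Div(p^*\ell)$. So \eqref{e-degree} and the projection formula give
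$$
\delta_x(f)\le\sum_{p(y)=x}\big(M\cdot\Div(p^*\ell)\big)_y
=\big(\pi_*D\cdot\Div(\ell)\big)_o=\mu_o\pi_*D.
$$

\medskip
The three steps give $2m-2+t\delta_x(f)\le2m$, that is, $t\delta_x(f)\le2$.
Now take the supremum over $t$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Higher dimension, examples and a question}

\subsection{The threshold--multiplicity inequality}

We write $\mu_x$ for the Hilbert--Samuel multiplicity at $x$, extended linearly
to divisors.

\begin{thm}\label{t-higher}
Suppose that $X$ is a klt variety of dimension $d\ge2$ and that
$f\colon X\bir\PP^n$ is singular at the closed point $x$. Let $H$ be a general
hyperplane, and assume that $f^*H$ is $\Q$-Cartier near $x$. Then
$$
\lambda_x(f)\,\mu_xf^*H\le(d-2)\mu_xX+2.
$$
\end{thm}

\begin{proof}
For $d\ge3$ we need one further input: klt varieties are Cohen--Macaulay
\cite[Theorems 5.22 and 5.10]{Kollar-Mori}. Given this, all of
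\ref{ss-projection} holds with $d$ elements $u_1,\dots,u_d\in\m$ in place of
$u,v$.

By \eqref{e-reduction}, the ideals $\m$ and $(u_1,\dots,u_d)$ define the same
multiplicities. Moreover, the multiplicity of a finite module over a local
domain is its rank times the multiplicity of the domain
\cite[Theorems 14.13 and 14.8]{Matsumura}. Apply this to $\Spec R$ over
$\Spec A$, and to each prime divisor of $\Spec R$ over its image. We get
\begin{equation}\label{e-mult}
\mu_xX=m,\qquad \mu_xD=\mu_o\pi_*D.
\end{equation}

Let $K_X$ be the divisor of the form
$$
du_1\wedge\dots\wedge du_d=u_1^{d-1}\,du_1\wedge dz_2\wedge\dots\wedge dz_d,
\qquad z_j=u_j/u_1,
$$
and suppose that $(X,tD)$ is generalised lc at $x$. As in Step 1 we have
$w_i=\frac1e\ord_E$ on $k(X)$, where $e=\ord_Eu_1$ and $z_2,\dots,z_d$ are
algebraically independent on $E$. So the form has order $de-1$ along $E$, and
\eqref{e-glc} gives $w_i(K_X+tD)\le d$. Step 2 is unchanged. Hence
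$$
2m-2+t\mu_xD\le\mu_o\pi_*(K_X+tD)\le dm,
$$
which proves the theorem.
\end{proof}

\subsection{Examples}

Equality in Theorem \ref{t-main} is attained on $\A^2$, as noted in
\cite[8.3]{Birkar}. In fact both theorems are sharp for every value of
$\mu_xX$.

\begin{exa}[Cones over rational normal curves]\label{exa-sharp}
For $m\ge1$ and $d\ge2$ let
$$
X=\Spec k[a^m,a^{m-1}b,\dots,b^m,y_3,\dots,y_d].
$$
This is a klt toric variety of multiplicity $m$ at the origin $x$. Let $f$ be
the map given by the listed generators of $\m$, so that
$\ord_E(p^*D-M)=\ord_E\m$ for every $E$. The toric boundary is
$$
\Lambda=\tfrac1m\Div(a^m)+\tfrac1m\Div(b^m)+\sum_{j=3}^d\Div(y_j),
$$
and $(X,\Lambda)$ is lc. Thus
$$
a(E,X,0)\ge\ord_E\Lambda\ge\big(d-2+\tfrac2m\big)\ord_E\m
$$
for every $E$, so $\lambda_x(f)\ge d-2+\frac2m$. Since $D$ is cut out by an
element of $\m$, we have $\mu_xD\ge m$ by \eqref{e-one}, \eqref{e-norm} and
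\eqref{e-mult}. Hence equality holds in Theorem \ref{t-higher}.

When $d=2$, the fibre $Y^\nu_x$ is the rational normal curve of degree $m$.
Then $\delta_x(f)=m$ and $\lambda_x(f)=\frac2m$, so equality also holds in
Theorem \ref{t-main}.
\end{exa}

\begin{exa}[Unbounded fibre degree on a threefold]
One cannot replace $\mu_xf^*H$ by $\delta_x(f)$ in Theorem \ref{t-higher}.
Take $f=(a:b^l:c^l)$ on $\A^3$. Its normalised graph is the weighted blowup of
the origin $o$ with weights $(l,1,1)$. The fibre over $o$ is generically
reduced with support $\PP(l,1,1)$, which $q$ maps onto $\PP^2$ with degree $l$.
So $\delta_o(f)=l$, whereas $\lambda_o(f)$, the lc threshold of the ideal
$(a,b^l,c^l)$, equals $1+\frac2l$.
\end{exa}

\subsection{The case of equality}

The proofs show that if equality holds in either theorem, then the discriminant
has multiplicity exactly $2m-2$ and every $w_i$ computes $\lambda_x(f)$.

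\begin{quest}
Which klt germs $x\in X$ carry a map $f$ attaining equality in
Theorem \ref{t-higher}?
\end{quest}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
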